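\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-2}

\begin{document}

\title{Radiatively cooled Josephson photon detector near the thermal limit at 0.7 K}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that one current-biased Josephson junction on a 0.7 K stage can count single 5 GHz photons with an efficiency above 90\%. The photon is absorbed on an overtone, which takes the junction directly to a level near the barrier top, while a passive filter drains the intermediate levels into a cold load. We solve the master equation of this detector exactly. We also derive a lower bound on the dark count rate of any detector with a given warm loss at its input. For a loss tangent of $10^{-6}$, the predicted efficiency and dark count time are 91\% and 0.04 s, against 15\% and 0.01 s reported for a phase-diffusion detector at the same temperature. This dark count rate is about a thousand times below the minimum for absorption on the fundamental transition with the same loss and efficiency. For a loss tangent of $10^{-7}$ we obtain 96\% and 0.23 s, within about 10\% of the general bound. These estimates assume a niobium circuit, a very low-loss input line and terminations at 12 mK.
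\end{abstract}

\maketitle

\section{Introduction}

Photon counting avoids the vacuum noise of linear amplifiers, which makes it attractive for axion searches and microwave quantum sensing \cite{Lamoreaux}. Qubit-based counters \cite{Balembois,May} have reached a sensitivity of $2.4\times10^{-23}$ W$/\sqrt{\rm Hz}$, and continuous operation has been demonstrated \cite{Kulkarni}. Efficiencies of 85--89\% are predicted for schemes with Josephson photon multipliers \cite{Danner,Zeller}. These devices are intended for temperatures at which the photon energy is much larger than $k_BT$.

A simpler counter is the current-biased Josephson junction (CBJJ), which switches to a finite voltage after absorbing a photon \cite{Chen,Poudel,Schondorf}. At millikelvin temperatures, efficiencies up to 45\% and dark count rates down to 0.1 s$^{-1}$ have been reported \cite{Pankratov}. Ladeynov \emph{et al.} \cite{Ladeynov} operated an Al junction at 0.7 K in the phase diffusion regime. For single 5 GHz photons they quoted an efficiency of 15\% and a dark count time of 0.01 s. We know of no better result at this temperature. As they noted, such a detector can be moved off the dilution plate and away from the magnet of an axion experiment.

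The difficulty is that a 5 GHz mode at 0.7 K contains 2.45 thermal photons. If the signal excites the fundamental transition of the junction, every loss mechanism excites it too, and the two events cannot be distinguished.

Two earlier ideas are relevant here. Golubev, Il'ichev and Kuzmin \cite{Golubev} proposed to tune a resonator to a junction level near the barrier top, and found that the dark count time can then exceed the switching time by a factor of $10^9$. This is the work closest to ours, and we take the overtone from it. At 0.7 K the overtone alone fails, because thermal quanta climb the intermediate levels. The second idea is radiative cooling, in which a warm circuit is overcoupled to a cold line \cite{Xu,Wang,XuAmp}. Overcoupling has also been analyzed for warm up-converting receivers \cite{Matsko}. Applied to all transitions of a CBJJ, however, it removes the signal before the junction switches.

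In this paper we cool every intermediate level but protect the one reached by the photon. A thermal excitation then has to climb against strong damping, whereas the signal passes in one step. We derive the lifetime and the efficiency of this detector for any number of levels. We then prove two lower bounds on the dark count rate. The first applies to the conventional CBJJ, and the proposed detector lies two to three orders of magnitude below it. The second applies to any detector, and the proposed one approaches it. No measurements or simulations are reported.

\section{Theoretical model}

Close to the critical current, a well of the washboard potential is cubic:
\begin{equation}
\frac{H}{\hbar\omega_p}=\frac{p^2+x^2}{2}-\lambda x^3,\qquad
u\equiv\frac{\lambda^2}{8}=\frac{\hbar\omega_p}{432\,\Delta U}.
\end{equation}
Here $\omega_p$ is the plasma frequency at the operating bias and $\Delta U$ is the barrier height. We keep the levels $0,\dots,k$ and tune the transition $0\to k$ to the signal frequency $\omega_s$. A transition between levels $m<l$ has frequency $\omega_{lm}$ and oscillator strength $f_{ml}=2(\omega_{lm}/\omega_p)|x_{ml}|^2$.

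The environment has a warm part at temperature $T$ and a cold part at $T_0$. Their Bose occupations are $n(\omega)$ and $n_0(\omega)$, and their damping rates are $\kappa_h(\omega)$ and $\kappa_c(\omega)$. Let $W_{ml}$ be the rate from $m$ to $l$. For $m<l$ the golden rule gives \cite{Esteve}
\begin{equation}
\begin{split}
W_{ml}&=f_{ml}\,(\kappa_h n+\kappa_c n_0),\\
W_{lm}&=W_{ml}+f_{ml}\,(\kappa_h+\kappa_c),
\end{split}
\label{rates}
\end{equation}
with all functions taken at $\omega_{lm}$. A small admittance $Y$ across the capacitance $C$ gives $\kappa={\rm Re}\,Y/C$.

At the overtone frequency $Y$ will not be small. We then split the phase of the linearized circuit into the plasma mode $x$ and a weakly fluctuating remainder $x'$ \cite{Nigg}. The leading interaction is $-3\hbar\omega_p\lambda x^2x'$. The equation of motion gives $3\lambda\omega_p^2(x^2)_{ml}=(\omega_p^2-\omega_{lm}^2)x_{ml}$, so the golden rule again has the form (\ref{rates}), with
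\begin{equation}
\kappa_{c,h}=\frac{{\rm Re}\,Y_{c,h}}{C}\,\frac{b^2}{|Y+ib|^2},\qquad
b=C\,\frac{\omega^2-\omega_p^2}{\omega},
\label{kappa}
\end{equation}
where $Y=Y_c+Y_h$.

Two parameters describe the warm loss. At the signal frequency we use the ratio $\epsilon=\kappa_h/\kappa_c$. At the other transitions we write $\kappa_h=\delta\,\omega$, where the effective loss tangent $\delta$ includes all warm circuit elements. We neglect $n_0(\omega_s)$, which is $2\times10^{-9}$ at 5 GHz and 12 mK. With $n_s=n(\omega_s)$, the radiative width of the overtone and its thermal excitation rate are
\begin{equation}
\kappa_e=f_{0k}\,\kappa_c(\omega_s),\qquad W_{0k}=\epsilon n_s\kappa_e .
\label{ke}
\end{equation}

Level $m$ escapes from the well at a rate $\Gamma_m$, which increases with $m$. This rate includes tunneling and thermal transitions to the short-lived states above $k$. The junction is underdamped, so every escape is a count. The total width of level $m$ is $\gamma_m=\Gamma_m+\sum_lW_{ml}$. The $0$--$k$ coherence has an additional dephasing rate $\gamma_\varphi$.

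These rates define a trace-decreasing Lindblad generator $\mathcal L$. It is valid when the widths are small compared with the differences between transition frequencies and with the scale on which $\kappa$ varies. Sections \ref{life} and \ref{eff} solve this model exactly.

\section{Results}

\subsection{Detector circuit and set-up}

The junction and two passive branches are on the warm stage. Each branch leads to a matched termination on the cold stage, where the photon source is also located. No microwave pump is used.

The signal branch is a series resonator followed by a superconducting waveguide. The waveguide cutoff lies between $\omega_{k1}$ and $\omega_s$, so level $k$ can radiate into it only by going to the ground state. The resonator is tuned to ${\rm Im}\,Y(\omega_s)=-b$. Equation (\ref{kappa}) then gives $\kappa_c=b^2/(C\,{\rm Re}\,Y_c)$ for $\epsilon\ll1$. The capacitor has the warm conductance $\delta\omega_sC$, and therefore
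\begin{equation}
\epsilon=\frac{\delta\,\kappa_c(\omega_s)}{\omega_s\,(1-\omega_p^2/\omega_s^2)^2}+\epsilon_{\rm ext}.
\label{eps}
\end{equation}
Here $\epsilon_{\rm ext}$ is the fractional power loss in the resonator and in the warm part of the waveguide.

The cooling branch is a band-pass filter. It supplies a damping $\kappa_c=D$ at $\omega_{10},\dots,\omega_{k-1,k-2}$. The level spacing decreases toward the barrier top, so $\omega_{k,k-1}$ can be placed below the pass band. The overtones lie above it. For level $k$ this branch thus acts as a Purcell filter \cite{Reed}.

\subsection{Transition and tunneling rates}

We evaluate $f_{ml}$ and the tunneling rates semiclassically. This approximation enters only the numerical estimates.

In units of $\omega_p$, the classical equation $\ddot x+x=3\lambda x^2$ is solved by $x=1/(6\lambda)+(2/\lambda)\wp(t+i\tau_b)$. The Weierstrass function has invariant $g_2=1/12$, real period $2\pi/\Omega$ and imaginary half-period $i\tau_b$, where $\tau_b$ is the traversal time under the barrier. Put $z=e^{-2\Omega\tau_b}$. The standard series for $g_2$ and $\wp$ \cite{DLMF} give the frequency and the Fourier amplitudes:
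\begin{equation}
\Omega^{-4}=1+240\sum_{j\ge1}\frac{j^3z^j}{1-z^j},\quad
|x_j|=\frac{2\Omega^2jz^{j/2}}{\lambda(1-z^j)}.
\end{equation}
The action $\nu=2\Omega\sum_{j\ge1}j^2|x_j|^2$ determines $z(\nu)$ through
\begin{equation}
u\nu=\frac{z\,(1+18z+84z^2+\dots)}{(1+240z+2160z^2+\dots)^{5/4}}.
\label{action}
\end{equation}

For the transition $m\to m+j$ we use the mean action $\nu=m+(j+1)/2$, which gives
\begin{equation}
f_{m,m+j}\simeq\frac{(m+j)!}{m!\,\nu^j}\,\frac{j^3\Omega^5z^j}{u\,(1-z^j)^2}.
\label{f}
\end{equation}
The second factor is the classical value $2j\Omega|x_j|^2$. The first restores the squared matrix element of $j$ creation operators, so that the limit $u\to0$ is exact. In that limit $f_{0k}=k^3k!\,u^{k-1}$. The level spacings are $\omega_{m+1,m}\simeq\omega_p\Omega$, taken at $\nu=m+1$.

The ground level tunnels at the Caldeira--Leggett rate \cite{CL}. Raising the energy by one spacing lowers the WKB exponent by $2\Omega\tau_b$. Hence
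\begin{equation}
\Gamma_0^{\rm tun}\simeq\frac{\omega_p\,e^{-1/(60u)}}{\sqrt{2\pi u}},\qquad
\frac{\Gamma^{\rm tun}_{m+1}}{\Gamma^{\rm tun}_m}\simeq\frac1{z}\bigg|_{\nu=m+1}.
\label{tun}
\end{equation}
For $u\to0$ this agrees with the known widths of the cubic oscillator \cite{JSZ}.

\subsection{Lifetimes}\label{life}

Without a signal, the row vector of populations obeys $\dot P=-PA$, where $A_{mm}=\gamma_m$ and $A_{ml}=-W_{ml}$. By the Perron--Frobenius theorem, the eigenvalue $\Gamma_d$ of $A$ with the smallest real part is real and simple, and its eigenvectors are positive:
\begin{equation}
yA=\Gamma_dy,\qquad Av=\Gamma_dv,\qquad y_0=v_0=1.
\end{equation}
A detector that has not switched relaxes to the distribution $\pi=y/\sum_my_m$, which we call the armed state. Its survival probability is $e^{-\Gamma_dt}$, so the dark count time is $1/\Gamma_d$. Row $0$ of $Av=\Gamma_dv$ reads
\begin{equation}
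\Gamma_d=\Gamma_0+\sum_{m\ge1}W_{0m}(1-v_m).
\label{exactdark}
\end{equation}

Let $q_m$ be the probability of escaping from level $m\ge1$ before returning to level $0$. It satisfies
\begin{equation}
\gamma_mq_m=\Gamma_m+\sum_{l\ge1}W_{ml}\,q_l .
\label{q}
\end{equation}
Let $A'$ be the restriction of $A$ to the excited levels. On these levels, both $A'(1-q)$ and $(A'-\Gamma_d)v$ have components $W_{m0}$. It follows that $v=1-q+\Gamma_dA'^{-1}v$.

The matrix $A'^{-1}=\int_0^\infty e^{-A't}dt$ has nonnegative entries. Its row sums are the mean durations of an excursion from each excited level. If $t_*$ is the largest of them and $\Gamma_dt_*<1$, then $\max v_m\le1/(1-\Gamma_dt_*)$, and
\begin{equation}
0\le v_m-(1-q_m)\le\frac{\Gamma_dt_*}{1-\Gamma_dt_*}.
\label{vq}
\end{equation}
For the three designs tabulated below, $\Gamma_dt_*<2\times10^{-5}$. Equations (\ref{ke}), (\ref{exactdark}) and (\ref{vq}) give
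\begin{equation}
\Gamma_d\le\epsilon n_s\kappa_eq_k+\Gamma_0+\sum_{0<m<k}W_{0m}\,q_m .
\label{dark}
\end{equation}
The first term is absorption of a thermal photon at the signal frequency. The sum describes climbing through the intermediate levels.

Cooling suppresses this sum geometrically. Suppose that some $0<\theta<1$ satisfies, for all $0<m<k$,
\begin{equation}
(1-\theta)W_{m,m-1}\ge\Gamma_m\theta^{m-k}+\sum_{l>m}W_{ml}\,\theta^{m-l}.
\label{theta}
\end{equation}
Then
\begin{equation}
q_m\le\theta^{k-m}.
\label{geom}
\end{equation}
To prove this, put $h_m=\theta^{k-m}$. Since $h_l\le\theta h_m$ for $l<m$, condition (\ref{theta}) implies $\gamma_mh_m\ge\Gamma_m+\sum_{l\ge1}W_{ml}h_l$. Let $A''$ be the restriction of $A$ to $0<m<k$. Subtracting Eq.~(\ref{q}) gives $[A''(h-q)]_m\ge W_{mk}(1-q_k)\ge0$. The inverse of $A''$ is nonnegative, so $h\ge q$.

The left side of Eq.~(\ref{theta}) grows with the cooling rate $D$. The frequent thermal jumps $0\to1$ thus lead to a count with probability at most $\theta^{k-1}$. This holds even if $\Delta U<k_BT$.

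\subsection{Single photon detection efficiency}\label{eff}

Let one photon reach the armed detector. Its envelope in the frame rotating at $\omega_s$ is $\xi(t)$, with $\int|\xi|^2dt=1$. We define the efficiency $\eta$ by writing the survival probability at late times as $(1-\eta)e^{-\Gamma_dt}$. This definition excludes dark counts.

With $L=\sqrt{\kappa_e}\,|0\rangle\langle k|$, the junction state $\rho_{11}$ obeys the single-photon master equations \cite{Baragiola}
\begin{equation}
\begin{split}
\dot\rho_{11}&=\mathcal L\rho_{11}+\xi[\rho_{10}^\dagger,L^\dagger]+\xi^*[L,\rho_{10}],\\
\dot\rho_{10}&=\mathcal L\rho_{10}+\xi[\rho_{00},L^\dagger],\qquad
\dot\rho_{00}=\mathcal L\rho_{00}.
\end{split}
\end{equation}
Initially $\rho_{10}=0$ and $\rho_{11}=\rho_{00}={\rm diag}\,\pi$. Hence $\rho_{00}=e^{-\Gamma_dt}\,{\rm diag}\,\pi$, and
\begin{equation}
\rho_{10}=-\sqrt{\kappa_e}\,(\pi_0-\pi_k)\,e^{-\Gamma_dt}\,c(t)\,|k\rangle\langle0|,
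\end{equation}
where
\begin{equation}
\dot c=-\Lambda c+\xi,\qquad
\Lambda=\frac{\gamma_0+\gamma_k}{2}+\gamma_\varphi-\Gamma_d .
\end{equation}
Row $m$ of $Av=\Gamma_dv$ shows that $\Gamma_d<\gamma_m$, so $\Lambda>0$.

The source term for $\rho_{11}$ moves population from $0$ to $k$ at the rate $2\kappa_e(\pi_0-\pi_k)e^{-\Gamma_dt}\,{\rm Re}(\xi^*c)$. The quantity $V=e^{\Gamma_dt}\sum_mv_m\langle m|\rho_{11}|m\rangle$ is conserved without this term. With it,
\begin{equation}
\dot V=-2\kappa_e(\pi_0-\pi_k)(1-v_k)\,{\rm Re}(\xi^*c).
\end{equation}
At late times the populations are again proportional to $\pi$, so $V(\infty)=(1-\eta)V(0)$. We integrate $\dot V$ using Parseval's identity and $c(\Delta)=\xi(\Delta)/(\Lambda-i\Delta)$, where $\Delta$ is the detuning. The efficiency is then the average, over the photon spectrum, of
\begin{equation}
\eta(\Delta)=\frac{2\Lambda B}{\Lambda^2+\Delta^2},\quad
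B=\frac{\kappa_e(1-y_k)(1-v_k)}{\sum_my_mv_m}.
\label{eta}
\end{equation}
The constant $B=\int\eta\,d\Delta/2\pi$ is the integrated efficiency.

Equation (\ref{eta}) includes thermal jumps to all orders. For small excited populations, $B\simeq\kappa_eq_k$ and $q_k\simeq\Gamma_k/\gamma_k$. Without loss and dephasing, one recovers the usual matching condition $\kappa_e=\Gamma_k$ \cite{Schondorf}. The rate $D$ does not appear in $\gamma_k$, which is why strong cooling is compatible with high efficiency.

\subsection{Limits on the dark count rate}

Consider first the conventional detector, $k=1$. Summing the components of $yA=\Gamma_dy$ shows that $\Gamma_d$ is a weighted mean of $\Gamma_0$ and $\Gamma_1$. Therefore $v_1=W_{10}/(\gamma_1-\Gamma_d)\le1$. Since $\kappa_e\le W_{10}$ and $2\Lambda\ge\gamma_1-\Gamma_d$, Eq.~(\ref{eta}) gives $\eta\le4v_1(1-v_1)$. Solving for $1-v_1$ and using Eq.~(\ref{exactdark}), we find
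\begin{equation}
\Gamma_d\ge f_{01}\,\delta\,\omega_sn_s\,\frac{1-\sqrt{1-\eta}}{2},\qquad f_{01}\simeq1.
\label{fund}
\end{equation}
Within the model, this holds for any bias and any coupling strength, even with a perfectly cold line.

The second bound does not use the master equation. Let the detector be any quantum system, with any drives or feedback. We assume that it interacts with the line and with the warm loss through the same operator, and that it has no separate access to the reflected wave. Take $M$ orthonormal wave packets in a narrow band around $\omega_s$, with line modes $a_j$ and loss modes $d_j$. Only the combinations $(a_j+\sqrt\epsilon\,d_j)/\sqrt{1+\epsilon}$ act on the detector. Without a signal, each is in a thermal state $\rho_N$ with $N=\epsilon n_s/(1+\epsilon)$.

A thermal state of $a_j$ with a small occupation $n_a$ equals $|0\rangle\langle0|+n_a(|1\rangle\langle1|-|0\rangle\langle0|)+O(n_a^2)$. It raises $N$ by $n_a/(1+\epsilon)$. Comparing first-order terms, one photon in $a_j$ changes the state of the coupled mode by exactly $(1+\epsilon)^{-1}\partial_N\rho_N$.

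All these states are diagonal in photon number. Let $X\in[0,1]$ be the count probability for given photon numbers in the $M$ coupled modes, and let $K$ be their total. Write $p=\langle X\rangle$ for the dark count probability, where brackets denote the thermal average. Let $p_j$ be the count probability with one photon in $a_j$. Differentiating the thermal weight $N^K/(1+N)^{K+M}$ gives
\begin{equation}
\epsilon n_s(1+N)\sum_j(p_j-p)=\langle X(K-MN)\rangle .
\label{cov}
\end{equation}
For every integer $r\ge0$, the right side obeys
\begin{equation}
\langle X(K-MN)\rangle\le p\,(r-MN)+\langle\max(K-r,0)\rangle .
\end{equation}
Equality holds for a detector that always fires when $K>r$ and never when $K<r$. This is the Neyman--Pearson argument, and it gives the exact optimal trade-off.

For $r=1$ we use $\max(K-1,0)\le K(K-1)/2$ and $\langle K(K-1)\rangle=M(M+1)N^2$. This gives
\begin{equation}
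p\ge\epsilon n_s\sum_j(p_j-p)-\tfrac12M(M+1)N^2 .
\end{equation}
For a stationary detector, choose a time window $t$ much longer than the response time and much shorter than $1/\Gamma_d$, and let the modes cover the response band. Then $p\simeq\Gamma_dt$ and $\sum_j(p_j-p)\simeq Bt$. To leading order in $\epsilon n_s\ll1$,
\begin{equation}
\Gamma_d\ge\epsilon n_sB .
\label{limit}
\end{equation}
The right side is the familiar thermal background of a photon counter \cite{May}, as expected from Kirchhoff's law. The derivation shows that no nonlinear dynamics, including phase diffusion, can go below it. Since $B\simeq\kappa_eq_k$, it is also the first term of Eq.~(\ref{dark}). The proposed detector thus exceeds the limit only by $\Gamma_0$ and by the sum controlled by Eq.~(\ref{geom}).

Equation (\ref{cov}) also shows that a cold input is necessary. By the Cauchy--Schwarz inequality, the mean response per photon coupled to the detector satisfies
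\begin{equation}
\frac{1+\epsilon}{M}\sum_j(p_j-p)\le\sqrt{\frac{p(1-p)}{MN(N+1)}} .
\end{equation}
For 5 GHz radiation in equilibrium at 0.7 K, the right side is below $0.18/\sqrt M$. A 100 MHz band and a 1 ms window give less than $10^{-3}$. The 15\% of Ref.~\cite{Ladeynov} was read from the switching probability under an attenuated tone. If the radiation there was at the chip temperature, this number cannot be a probability per photon. We nevertheless take it at face value in the comparison below.

\subsection{Estimates for photon detection at 0.7 K}

We take $k=3$, $u=1/1800$ and $\omega_s/2\pi=5$ GHz. For $\nu=1,1.5,\dots,4$, Eq.~(\ref{action}) gives
\[
10^3z=0.660,\ 1.10,\ 1.64,\ 2.35,\ 3.33,\ 4.78,\ 7.3 .
\]
It follows that $\omega_p/2\pi=1.822$ GHz and $\Delta U/k_B=0.36$ K, about half the stage temperature. These values correspond to a critical current of 1 $\mu$A, a bias of 0.961 $\mu$A and $C=6.4$ pF. Table~\ref{t1} lists the transitions. The tunneling rates of levels $0$ to $3$ are $0.018$, $27$, $1.7\times10^4$ and $5.0\times10^6$ s$^{-1}$. Level 4 escapes within a few nanoseconds.

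\begin{table}[t]
\caption{Transition frequencies, oscillator strengths from Eq.~(\ref{f}), and occupations at 0.7 K. The sum rule $\sum_{l>m}f_{ml}-\sum_{l<m}f_{lm}=1$ holds within 1\% for $m=0,1,2$.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{cccc}
$m\to l$ & Frequency (GHz) & $f_{ml}$ & $n$\\ \hline
$0\to1$ & 1.756 & 0.990 & 7.82\\
$1\to2$ & 1.675 & 1.95 & 8.22\\
$2\to3$ & 1.568 & 2.85 & 8.81\\
$0\to2$ & 3.43 & 0.0115 & 3.77\\
$1\to3$ & 3.24 & 0.043 & 4.02\\
$0\to3$ & 5.00 & $1.06\times10^{-4}$ & 2.45\\
$3\to4$ & 1.40 & 3.6 & 9.9\\
$2\to4$ & 2.97 & 0.12 & 4.4\\
$1\to4$ & 4.64 & $7.5\times10^{-4}$ & 2.7\\
$0\to4$ & 6.40 & $1.2\times10^{-6}$ & 1.8
\end{tabular}
\end{ruledtabular}
\end{table}

For the signal branch we choose $\kappa_e=5.5\times10^6$ s$^{-1}$, so that $\kappa_c(\omega_s)=5.2\times10^{10}$ s$^{-1}$. A series resonator of about 0.65 pF and 1.7 nH provides this coupling if the waveguide impedance is transformed to 2.4 $\Omega$. Its loaded quality factor is about 23, so its resonance is much wider than the detection band. An internal quality factor of $10^8$ contributes $2.3\times10^{-7}$ to the loss. Allowing for the waveguide, we assume $\epsilon_{\rm ext}=4\times10^{-7}$. Equation (\ref{eps}) becomes $\epsilon=2.2\,\delta+4\times10^{-7}$.

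For the cooling branch we take $D=4\times10^7$ s$^{-1}$, which is 6\% of $\omega_{21}-\omega_{32}$. A five-pole Butterworth filter passing 1.66--1.77 GHz rejects $\omega_{32}$ by more than 40 dB. The remaining leak from level 3 is at most about $10^4$ s$^{-1}$.

Level 3 can also emit three photons near $\omega_s/3$ at once, a process outside Eq.~(\ref{rates}). The third-order golden rule estimates its rate as
\[
\frac{6f_{01}f_{12}f_{23}D^3\mathcal A}{(\omega_s/3-\omega_{32})^2(\omega_{10}-\omega_s/3)^2}\lesssim2\times10^4\ {\rm s}^{-1}.
\]
Here $\mathcal A\lesssim10^{15}$ Hz$^2$ is the area of frequency pairs for which all three photons pass the filter. To cover both leaks we add $5\times10^4$ s$^{-1}$ to $W_{32}$. We also assume $\gamma_\varphi=10^5$ s$^{-1}$ and $T_0=12$ mK.

\begin{table}[t]
\caption{Rates in s$^{-1}$ for $\delta=10^{-6}$.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{cccccc}
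$m$ & $W_{m0}$ & $W_{m1}$ & $W_{m2}$ & $W_{m3}$ & $\Gamma_m$\\ \hline
0 & -- & $1.21{\times}10^5$ & 930 & 35 & 0.11\\
1 & $3.97{\times}10^7$ & -- & $2.65{\times}10^5$ & 3500 & 85\\
2 & 1200 & $7.82{\times}10^7$ & -- & $2.47{\times}10^5$ & $2.7{\times}10^4$\\
3 & $5.5{\times}10^6$ & 4400 & $3.25{\times}10^5$ & -- & $5.31{\times}10^6$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{t2} gives the resulting rates for $\delta=10^{-6}$. The solution of Eq.~(\ref{q}) is $q_1=5.7\times10^{-5}$, $q_2=1.9\times10^{-3}$ and $q_3=0.477$. The four terms of Eq.~(\ref{dark}) add up to
\begin{equation}
(16.7+0.1+6.9+1.8)\ {\rm s}^{-1}\approx25\ {\rm s}^{-1}.
\end{equation}
The excited population is 0.3\%, almost all of it in level 1. Equation (\ref{eta}) gives $B=2.61\times10^6$ s$^{-1}$ and $\Lambda=5.73\times10^6$ s$^{-1}$. The peak efficiency is therefore 91\%, and the full width of the response is 1.8 MHz.

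Table~\ref{t3} repeats the calculation for two other loss tangents. The dark count rate is 400 to 1000 times below the conventional bound (\ref{fund}). At $\delta=10^{-7}$ it exceeds the general bound (\ref{limit}) by less than 10\%. The numbers of Ref.~\cite{Ladeynov} correspond to a sensitivity $S=\hbar\omega_s\sqrt{\Gamma_d}/\eta=2.2\times10^{-22}$ W$/\sqrt{\rm Hz}$. The three rows improve on this by factors of about 4, 12 and 30.

\begin{table}[t]
\caption{Predicted performance at 5 GHz and 0.7 K. The dark count rate and its two bounds are in s$^{-1}$. The sensitivity $S$ is in $10^{-23}$ W$/\sqrt{\rm Hz}$.}
\label{t3}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\delta$ & $\eta(0)$ & $\Gamma_d$ & Eq.~(\ref{limit}) & Eq.~(\ref{fund}) & $S$\\ \hline
$4\times10^{-6}$ & 78\% & 200 & 59 & $8.2\times10^4$ & 6.0\\
$10^{-6}$ & 91\% & 25 & 17 & $2.7\times10^4$ & 1.8\\
$10^{-7}$ & 96\% & 4.3 & 4.0 & $3.1\times10^3$ & 0.7
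\end{tabular}
\end{ruledtabular}
\end{table}

The selectivity of the cooling is essential. At $\delta=10^{-6}$, removing the cooling branch raises $\Gamma_d$ to the order of $10^4$ s$^{-1}$. Extending the damping $D$ to the $3\to2$ transition instead lowers the efficiency below 5\% at the same bias.

The semiclassical approximation, the quartic term of the potential and the dispersion of the signal branch make the tabulated dark count rates uncertain by some tens of percent. The efficiencies are less sensitive, because $\Gamma_3$ and $\kappa_e$ are set by tuning. For example, a 1\% change of $\Delta U$ changes $\Gamma_3$ by about 25\%.

Coupling to the resonator also mixes upper levels into the ground state \cite{Golubev}. This effect is contained in the tunneling rate of the coupled system. A passive admittance can only increase the tunneling action \cite{CL}. Even omitting the 12\% of $C$ supplied by the branch leaves an exponent of 28 instead of 30, so this rate is at most of order 0.1 s$^{-1}$.

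The assumed parameters are demanding. Thermal quasiparticles rule out Al junctions at 0.7 K. Niobium transmons have a measured mean quality factor of $2.6\times10^5$ below 0.1 K, and quasiparticles are not expected to limit them below about 1.1 K \cite{Anferov}. This quality corresponds to the first row of Table~\ref{t3}, although our capacitor is much larger than that of a transmon. The other rows require lower loss. Bulk niobium cavities exceed the assumed resonator quality \cite{Romanenko}, but we know of no complete input circuit with so small an $\epsilon_{\rm ext}$. Each additional $10^{-6}$ of warm input loss adds 6.4 s$^{-1}$.

The cold stage and the bias source also matter. At $\delta=10^{-6}$, raising $T_0$ to 20 mK increases $\Gamma_d$ to about $10^2$ s$^{-1}$. Holding the resonance within 0.1 MHz requires a bias stability of about 2 pA. Finally, the efficiencies refer to the armed detector. A reset time $t_r$ multiplies them by $1/(1+\Gamma_dt_r)$, which is 0.98 for $t_r=1$ ms and $\delta=10^{-6}$.

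\section{Conclusions}

Overtone absorption combined with selective radiative cooling lets a passive Josephson junction count photons whose energy is about a third of $k_BT$. Equations (\ref{exactdark}) and (\ref{eta}) give its dark count rate and efficiency exactly within the Lindblad model. At 5 GHz and 0.7 K, a loss tangent of $10^{-6}$ yields an efficiency of 91\% and a dark count time of 0.04 s. Both exceed the values reported for the phase-diffusion detector, although over a much narrower band. The predicted sensitivity is comparable to the best measured with qubit counters at millikelvin temperatures \cite{May}.

At lower loss, the dark count rate approaches the minimum allowed for any detector with the same warm input loss and integrated efficiency. The design does not reach the sub-hertz rates reported at millikelvin temperatures \cite{Pankratov}. By Eq.~(\ref{limit}), such rates at 0.7 K require a narrower band or a still less lossy input, whatever the detection mechanism. An experimental test remains to be done.

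\end{document}
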